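\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{\bf Packing, size and spectral radius in graphs:\\ a conjecture of Bollob\'as and Eldridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
A basic question on graph packing is how few edges guarantee that several graphs of order $n$ fit edge-disjointly into $K_n$. Bollob\'as and Eldridge conjectured in 1978 that any $k$ graphs with at most $n-k$ edges each do so. This was known for $k\le 3$. We prove the conjecture for every $k$ and all $n\ge 10^8k^2$. We also show that it is false without a restriction of this order: it fails for $(2+\varepsilon)k\le n\le(\frac12-\varepsilon)k^2$ when $k$ is large. The same method gives sharp size and spectral radius conditions for a graph to contain edge-disjoint copies of given sparse spanning graphs.

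\begin{flushleft}
\textbf{Keywords:} Graph packing; spanning subgraph; spectral radius.
\end{flushleft}
\textbf{AMS Classification:} 05C70, 05C35, 05C50

\section{Introduction}

Graphs $G_1,\ldots,G_k$ of order $n$ \textit{pack} if $K_n$ contains pairwise edge-disjoint copies of them. All graphs here are simple. We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the size, the minimum degree and the maximum degree of $G$. A graph $G$ contains a spanning copy of $H$ exactly when $H$ packs with the complement $\overline G$. For instance, Ore's theorem \cite{Ore} that $\binom{n-1}{2}+2$ edges force a hamiltonian cycle says that $C_n$ packs with every graph of size at most $n-3$.

In 1978, Sauer and Spencer \cite{SS} and Bollob\'as and Eldridge \cite{BE} showed that two graphs of order $n$ and size at most $n-2$ always pack. The latter authors proposed an extension to any number of graphs. (It is different from their conjecture on the maximum degrees of two graphs.)

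\begin{conj}(See \cite{BE})\label{conj}
If $G_1,\ldots,G_k$ are graphs of order $n$ with $e(G_i)\le n-k$ for $1\le i\le k$, then $G_1,\ldots,G_k$ pack.
\end{conj}

For $n\ge 2k$, the bound cannot be raised for even one of the graphs. If $G_1$ contains $K_{1,n-k+1}$ and the other graphs have no isolated vertices, then a packing would need $n$ edges at the centre of this star.

Kheddouci, Marshall, Sacl\'e and Wo\'zniak \cite{KMSW} proved the case $k=3$ in 2001. For general $k$, \.Zak \cite{Zak} showed that $k$ copies of a single graph pack if its size is at most $n-2(k-1)^3$. Many different graphs can be packed when their degeneracy and maximum degree are bounded \cite{BKN}, or when they are trees of consecutive orders \cite{JM}. Further background is in the survey \cite{Woz}. To our knowledge, Conjecture \ref{conj} has not been proved for any $k\ge4$, even for large $n$. Our main result proves it for all $k$ once $n$ is quadratic in $k$.

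\begin{thm}\label{thm1}
Let $k\ge2$ and $n\ge10^8k^2$. If $G_1,\ldots,G_k$ are graphs of order $n$ with $e(G_i)\le n-k$ for $1\le i\le k$, then $G_1,\ldots,G_k$ pack.
\end{thm}

One may ask whether the condition on $n$ can be dropped. It cannot, and the exponent $2$ is best possible.

\begin{thm}\label{thm2}
Let $0<\varepsilon<\frac12$, and let $k$ be sufficiently large in terms of $\varepsilon$. If $(2+\varepsilon)k\le n\le(\frac12-\varepsilon)k^2$, then there are $k$ graphs of order $n$ and size at most $n-k$ that do not pack.
\end{thm}

The plan for Theorem \ref{thm1} resembles the proof by Fan, Lin and Lu \cite{FLL} of a spectral condition for a 1-tough graph to be hamiltonian. There, an edge count shows that the graph is nearly complete apart from a few vertices of small degree. These vertices are deleted and replaced by prescribed edges between their neighbours. Toughness makes the prescription consistent, and the rest of the graph is dense enough to have a hamiltonian cycle through the prescribed edges. Our scheme is similar, with $k$ arbitrary sparse graphs in place of one cycle. The exceptional vertices of the host are those at which some $G_i$ uses many edges, and we prescribe what every other graph puts there. A count of tree components takes over the role of toughness, and an extension lemma completes the prescription to a packing. Two further ingredients are standard. Vertices of large degree are covered by vertices of small degree, as in \cite{AY,BE,Zak}, and the last step is the switching argument of \cite{SS}.

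Let $\rho(G)$ be the adjacency spectral radius of $G$, and let $\nabla$ and $\cup$ stand for join and disjoint union. Alon and Yuster \cite{AY} extended Ore's theorem to every spanning graph $H$ with $\delta(H)\ge1$ and $\Delta(H)\le\sqrt n/40$, for large $n$. Fiedler and Nikiforov \cite{FN} gave a spectral version of Ore's theorem. Our method yields conditions of both kinds for many spanning graphs at once.

\begin{thm}\label{thm3}
Let $k\ge1$ and $n\ge10^8(k+1)^2$. Let $H_1,\ldots,H_k$ be graphs of order $n$ with $e(H_i)\le n$, $\delta(H_i)\ge1$ and $\Delta(H_i)\le 3n/4$, and put $s=\sum_{i=1}^k\delta(H_i)$. If a graph $G$ of order $n$ satisfies
$$e(G)\ge\binom{n-1}{2}+s\qquad\text{or}\qquad\rho(G)\ge\rho\big(K_{s-1}\nabla(K_{n-s}\cup K_1)\big),$$
then $G$ contains pairwise edge-disjoint copies of $H_1,\ldots,H_k$, unless $G\cong K_{s-1}\nabla(K_{n-s}\cup K_1)$.
\end{thm}

The exceptional graph has $\binom{n-1}{2}+s-1$ edges and a vertex of degree $s-1$, so both conditions are sharp. If every $H_i$ is $C_n$, it is $K_{2k-1}\nabla(K_{n-2k}\cup K_1)$, which is also the extremal graph in the spectral condition of \cite{FLL} for being $k$-tough.

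\section{Proof of Theorem \ref{thm1}}

Throughout this section, $k\ge2$ and $n\ge10^8k^2$. Put $D=\sqrt n/10$ and $\tau=D^2=n/100$. Then
\begin{equation}\label{par}
D\ge1000k\qquad\text{and}\qquad kD\le10^{-5}n.
\end{equation}
For a vertex set $A$, let $N(A)$ be the union of the neighbourhoods of its vertices. Degrees and neighbourhoods in $G_i$ are written $d_i$ and $N_i$.

Let $G$ have order $n$ and size at most $n$. It has fewer than $200D$ vertices of degree greater than $D$, and fewer than $200$ of degree greater than $\tau$. Call $G$ \textit{star-like} if $\Delta(G)>3n/4$. Any two degrees sum to at most $n+1$, so a star-like graph has exactly one vertex of degree greater than $3n/4$, its \textit{centre}. A \textit{reserve} of $G$ is an independent set of at most $2k$ vertices, each of degree at most $2$, which contains no neighbour of the centre if $G$ is star-like.

The first lemma selects the exceptional vertices of one graph, together with a supply of vertices of small degree.

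\begin{lem}\label{core}
Let $G$ be a graph of order $n$ and size at most $n$, and let $R$ be a reserve of $G$. There is a set $X\subseteq V(G)\setminus R$ with $|X|\le202D$ which contains $N(R)$ and all vertices of degree greater than $D$, and which has the following properties.
\begin{enumerate}
\item[(i)] If $G$ is star-like with centre $v$, then at least $n/4$ vertices outside $X\cup R$ have $v$ as their only neighbour.
\item[(ii)] If $G$ is not star-like, then $X$ is a disjoint union $X^0\cup X^1$, and there are pairwise disjoint sets $S^0,S^1,F^0,F^1\subseteq V(G)\setminus(X\cup R)$ of vertices of degree at most $3$ such that, for $b\in\{0,1\}$,
$$|S^b|=200k,\qquad N(S^b)\subseteq X^b,\qquad |F^b|\ge n/10,\qquad N(F^b)\cap X\subseteq X^b.$$
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
Let $B$ consist of $N(R)$ and all vertices of degree greater than $D$. Then $B\cap R=\emptyset$, and $|B|\le200D+4k\le n/900$ by (\ref{par}).

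Suppose first that $G$ is star-like with centre $v$. The graph $G-v$ has fewer than $n/4$ edges, and they cover fewer than $n/2$ vertices. Hence more than $n/4$ neighbours of $v$ have degree $1$. None of them is in $R$, by the definition of a reserve, and none is in $N(R)$, since $v\notin R$. So (i) holds with $X=B$.

Now suppose that $\Delta(G)\le3n/4$. Put $U=V(G)\setminus B$, and for $u\in U$ let
$$\mu(u)=|N(u)\cap B|+\tfrac12|N(u)\cap U|.$$
Then $\sum_{u\in U}\mu(u)\le e(G)\le n$. Call $u\in U$ \textit{good} if $\mu(u)\le3/2$. A good vertex has degree at most $3$ and at most one neighbour in $B$. Every other vertex of $U$ has $\mu(u)\ge2$, so there are at least $|U|-n/2\ge0.49n$ good vertices.

Fix $a\in B$ and put $U_a=U\setminus N(a)$. Since $\mu\ge1$ on $U\cap N(a)$,
$$\sum_{u\in U_a}\mu(u)\le n-|U\cap N(a)|=|U_a|+|B|.$$
As $|U_a|\ge n/4-|B|$, the number of good vertices not adjacent to $a$ is at least
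\begin{equation}\label{avoid}
|U_a|-\frac{|U_a|+|B|}{2}\ge\frac n8-|B|\ge0.12n.
\end{equation}

Group the good vertices into classes according to their neighbour in $B$, each good vertex without such a neighbour forming its own class. We split the good vertices into two unions of classes $Q^0$ and $Q^1$, each of size at least $0.12n$. If some class has at least $0.12n$ vertices, take it as $Q^0$ and apply (\ref{avoid}). Otherwise, add classes to $Q^0$ until $0.12n\le|Q^0|<0.24n$, which leaves at least $0.25n$ good vertices. Put $B^0=N(Q^0)\cap B$ and $B^1=B\setminus B^0$. Then $N(Q^b)\cap B\subseteq B^b$ for $b\in\{0,1\}$.

In $G[U]$, the ball of radius $2$ around a good vertex has at most $4D$ vertices. Any $400k$ such balls, together with $R$, cover at most $1600kD+2k<0.02n$ vertices. We can therefore choose sets $S^b\subseteq Q^b\setminus R$ of size $200k$ greedily, so that any two vertices of $S^0\cup S^1$ are at distance at least $3$ in $G[U]$. Let $F^b$ consist of the vertices of $Q^b\setminus R$ at distance at least $3$ from $S^0\cup S^1$ in $G[U]$. Then $|F^b|\ge n/10$. Finally, put
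$$X^b=B^b\cup\big(N(S^b)\cap U\big),\qquad X=X^0\cup X^1.$$
The distance conditions show that $X^0\cap X^1=\emptyset$, that $S^b\cup F^b$ is disjoint from $X$, and that $F^b$ has no neighbour in $X\setminus B$. The vertices of $R$ have no neighbours in $U$, so $X\cap R=\emptyset$. Also $|X|\le200D+1204k\le202D$. This proves (ii).
\end{proof}

We next describe what is prescribed at the exceptional vertices. Let $G_1,\ldots,G_k$ have order $n$ and size at most $n$. For each $i$, let $X_i\subseteq V(G_i)$ be a set of at most $202D$ vertices containing all vertices of degree greater than $D$. We identify $X_1,\ldots,X_k$ with pairwise disjoint subsets of $V(K_n)$, and let $Z$ be their union. This is possible, since $|Z|\le202kD<0.003n$. For $z\in X_i$, put $h(z)=d_i(z)$.

A \textit{filling} of $G_i$ is an injection $f_i:Z\setminus X_i\to V(G_i)\setminus X_i$ with the following two properties.
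\begin{enumerate}
\item[(F1)] The image of $f_i$ is an independent set of vertices of degree at most $3$ in $G_i$.
\item[(F2)] Every $u\in V(G_i)\setminus X_i$ satisfies $\omega_i(u)\le2\tau$, where
$$\omega_i(u)=\sum_{z:\,f_i(z)\in N_i(u)}h(z).$$
\end{enumerate}
The vertex $f_i(z)$ is the one that $G_i$ will place at $z$. By (F1),
\begin{equation}\label{total}
\sum_{u\in V(G_i)\setminus X_i}\omega_i(u)\le3\sum_{z\in Z}h(z)\le6kn.
\end{equation}
Fillings $f_1,\ldots,f_k$ are \textit{compatible} if, for all $i<j$, $x\in X_i$ and $y\in X_j$,
\begin{equation}\label{comp}
xf_i(y)\notin E(G_i)\qquad\text{or}\qquad yf_j(x)\notin E(G_j).
\end{equation}

\begin{lem}\label{extend}
If $G_1,\ldots,G_k$ have compatible fillings, then they pack.
\end{lem}

\begin{proof}[\bf Proof]
We construct bijections $\varphi_i:V(G_i)\to V(K_n)$. Set $\varphi_i(x)=x$ for $x\in X_i$, and $\varphi_i(f_i(z))=z$ for $z\in Z\setminus X_i$. Let $U_i$ be the set of remaining vertices of $G_i$, and let $W=V(K_n)\setminus Z$. Then $|U_i|=|W|>0.99n$.

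By (F1), an edge of $G_i$ with no end in $U_i$ is mapped to an edge inside $Z$ that meets $X_i$. If two graphs $G_i$ and $G_j$ used the same edge inside $Z$, it would join some $x\in X_i$ to some $y\in X_j$, contrary to (\ref{comp}). So only the edges meeting $W$ need attention.

Define the \textit{cost} of $u\in U_i$ by $c_i(u)=Dd_i(u)+\omega_i(u)$. By (F2), (\ref{par}) and (\ref{total}),
\begin{equation}\label{cost}
c_i(u)\le3\tau\qquad\text{and}\qquad\sum_{u\in U_i}c_i(u)\le2nD+6kn\le3nD.
\end{equation}
We complete $\varphi_1,\ldots,\varphi_k$ in this order. At step $i$, let $\Gamma$ be the union of the images of $G_1,\ldots,G_{i-1}$, and for $w\in W$ let
$$L(w)=\sum_{j<i}c_j\big(\varphi_j^{-1}(w)\big).$$
Call $w\in W$ \textit{full} if $L(w)>\tau$, and call $u\in U_i$ \textit{expensive} if $c_i(u)>\tau/k$. We seek a completion of $\varphi_i$ such that
\begin{enumerate}
\item[(a)] no edge of $G_i$ meeting $U_i$ is mapped to an edge of $\Gamma$;
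\item[(b)] no expensive vertex is mapped to a full vertex.
\end{enumerate}
Assume that this has been achieved at all earlier steps. By (\ref{cost}), there are at most $3knD/\tau=300kD$ full vertices, and at most $300kD$ expensive vertices. When $w$ first becomes full, $L(w)$ is at most $\tau+3\tau$. By (b), each later step adds at most $\tau/k$. Hence
\begin{equation}\label{load}
L(w)\le5\tau\quad\text{and}\quad d_\Gamma(w)\le L(w)/D\le5D\qquad\text{for all }w\in W.
\end{equation}

Complete $\varphi_i$ by an arbitrary bijection $U_i\to W$. We need two estimates. First, let $u\in U_i$ and $x\in N_i(u)$. If $x\in U_i$, then $d_\Gamma(\varphi_i(x))\le5D$. If $x\in X_i$, then $d_\Gamma(\varphi_i(x))\le3k$ by (F1). If $x=f_i(z)$, then $d_\Gamma(\varphi_i(x))\le h(z)+3k$. Therefore
\begin{equation}\label{first}
\sum_{x\in N_i(u)}d_\Gamma(\varphi_i(x))\le5Dd_i(u)+\omega_i(u)\le7\tau.
\end{equation}
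Second, let $w\in W$ and $y\in N_\Gamma(w)$. If $y\notin X_i$, then $d_i(\varphi_i^{-1}(y))\le D$. If $y\in X_i$, then $d_i(\varphi_i^{-1}(y))=h(y)$. In that case $f_j(y)$ is adjacent to $\varphi_j^{-1}(w)$ in $G_j$ for some $j<i$, so $h(y)$ is a term of $\omega_j(\varphi_j^{-1}(w))$. Therefore
\begin{equation}\label{second}
\sum_{y\in N_\Gamma(w)}d_i\big(\varphi_i^{-1}(y)\big)\le Dd_\Gamma(w)+\sum_{j<i}\omega_j\big(\varphi_j^{-1}(w)\big)\le L(w)\le5\tau.
\end{equation}

Now choose the bijection $U_i\to W$ to minimize the number of edges violating (a) plus the number of vertices violating (b). Suppose that some $u\in U_i$ is involved in a violation, and put $w=\varphi_i(u)$. We look for $u'\in U_i$, with image $w'=\varphi_i(u')$, such that
\begin{itemize}
\item $u'\ne u$ and $uu'\notin E(G_i)$;
\item $w'$ has no $\Gamma$-neighbour in $\varphi_i(N_i(u))$;
\item $w$ has no $\Gamma$-neighbour in $\varphi_i(N_i(u'))$;
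\item $u'$ is not expensive and $w'$ is not full.
\end{itemize}
By (\ref{first}) and (\ref{second}), these conditions exclude at most
$$(D+1)+7\tau+5\tau+600kD<0.13n<|U_i|$$
vertices, so $u'$ exists. Exchange the images of $u$ and $u'$. Neither vertex is now involved in a violation, and nothing else has changed. This contradicts minimality. Thus (a) and (b) can be achieved at every step, and $\varphi_1,\ldots,\varphi_k$ give a packing.
\end{proof}

The next lemma shows that the centres of the star-like graphs are the only obstacle to finding compatible fillings.

\begin{lem}\label{main}
Let $G_1,\ldots,G_k$ be graphs of order $n$ and size at most $n$, numbered so that the star-like ones come last, and let $R_i$ be a reserve of $G_i$. Suppose that to every pair $i<j$ with $G_j$ star-like we can assign a vertex $x_{ij}\in R_i$ and a set $Y_{ij}\subseteq R_j$ such that
\begin{enumerate}
\item[(i)] $|Y_{ij}|=d_i(x_{ij})$;
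\item[(ii)] the vertices of $Y_{ij}$ have degree at most $1$ and lie in distinct components of $G_j$;
\item[(iii)] no vertex of any of the graphs is used for two different pairs.
\end{enumerate}
Then $G_1,\ldots,G_k$ pack.
\end{lem}

\begin{proof}[\bf Proof]
Apply Lemma \ref{core} to each $G_i$ and $R_i$, and give the resulting sets the subscript $i$. If $G_i$ is star-like, let $v_i\in X_i$ be its centre. By Lemma \ref{extend}, it is enough to find compatible fillings. We choose their values one at a time. Each value $f_i(z)$ is either one of the assigned vertices of $R_i$, or is chosen in one of the following two ways.

If $G_i$ is star-like, a \textit{pendant value} is an unused vertex from Lemma \ref{core}(i). One is always available, since $|Z|<n/4$.

If $G_i$ is not star-like and $b\in\{0,1\}$, a \textit{value of type $b$} is chosen as follows. When $h(z)>\tau$, take an unused vertex of $S_i^b$. This is possible because fewer than $200k$ vertices $z\in Z$ have $h(z)>\tau$. When $h(z)\le\tau$, call a vertex $u\in V(G_i)\setminus X_i$ \textit{saturated} if the values chosen so far contribute more than $\tau$ to $\omega_i(u)$. Take an unused vertex of $F_i^b$ that is adjacent neither to an earlier value of $f_i$ nor to a saturated vertex. As in (\ref{total}), there are at most $6kn/\tau=600k$ saturated vertices, and each has degree at most $D$. So at most
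$$4|Z|+600kD\le1408kD<n/10$$
vertices are excluded, and the choice is possible. In either case, all neighbours in $X_i$ of a value of type $b$ lie in $X_i^b$.

Every value outside $F_i^0\cup F_i^1$ has all its neighbours in $X_i$, so it affects neither independence nor $\omega_i$. A value in $F_i^0\cup F_i^1$ increases $\omega_i$ only at unsaturated vertices, and by at most $\tau$. Hence (F1) and (F2) hold whatever types we ask for.

It remains to secure (\ref{comp}). For a pair $i<j$, this condition involves only the values of $f_i$ on $X_j$ and of $f_j$ on $X_i$. We may thus treat the pairs one by one.

{\flushleft\bf Case 1.} $G_j$ is not star-like.

Then neither is $G_i$. For $b\in\{0,1\}$, give $f_i$ values of type $b$ on $X_j^b$, and give $f_j$ values of type $1-b$ on $X_i^b$. Suppose that $x\in X_i$, $y\in X_j^b$ and $xf_i(y)\in E(G_i)$. Then $x\in X_i^b$. So all neighbours of $f_j(x)$ in $X_j$ lie in $X_j^{1-b}$, and $yf_j(x)\notin E(G_j)$.

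{\flushleft\bf Case 2.} $G_j$ is star-like.

Put $f_i(v_j)=x_{ij}$ and $A=N_i(x_{ij})\subseteq X_i$. Let $f_j$ map $A$ bijectively onto $Y_{ij}$, and give $f_j$ pendant values on $X_i\setminus A$. No vertex of $Y_{ij}$ is adjacent to $v_j$. Hence, for $x\in X_i$, the condition $v_jf_j(x)\in E(G_j)$ implies $x\notin A$, that is, $xf_i(v_j)\notin E(G_i)$. This gives (\ref{comp}) for $y=v_j$.

Let $y\in X_j\setminus\{v_j\}$. It is adjacent to no pendant value, and by (ii) to at most one vertex of $Y_{ij}$. So at most one $a\in X_i$ satisfies $yf_j(a)\in E(G_j)$, and such an $a$ lies in $A$. We need only choose $f_i(y)$ non-adjacent to $a$, if $a$ exists. If $G_i$ is star-like, then $v_i\notin A$ because $R_i$ is a reserve, so any pendant value will do. Otherwise, take a value of type $b$, where $a\notin X_i^b$ if $a$ exists and $b$ is arbitrary if not.

In both cases (\ref{comp}) holds, and the lemma follows.
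\end{proof}

The hypothesis $e(G_i)\le n-k$ supplies exactly the reserves that Lemma \ref{main} asks for.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Number the graphs so that the star-like ones come last. A component that is not a tree has at least as many edges as vertices. Hence $G_i$ has at least $n-e(G_i)\ge k$ tree components, counting isolated vertices. Select $k-1$ of them, avoiding the component of the centre if $G_i$ is star-like. Pick a vertex of degree at most $1$ in each, and label these vertices $r_{ij}$ for $j\in\{1,\ldots,k\}\setminus\{i\}$. They form a reserve $R_i$ of $G_i$.

For $i<j$ with $G_j$ star-like, put $x_{ij}=r_{ij}$. Let $Y_{ij}=\{r_{ji}\}$ if $d_i(r_{ij})=1$, and $Y_{ij}=\emptyset$ if $d_i(r_{ij})=0$. Conditions (i)--(iii) of Lemma \ref{main} hold, so $G_1,\ldots,G_k$ pack.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The counterexamples are cliques with isolated vertices added. We use Johnson's bound, and recall its short proof.

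\begin{lem}(See \cite{Joh})\label{johnson}
If $K_n$ contains $k$ pairwise edge-disjoint copies of $K_q$, then $kq^2\le n(k+q-1)$.
\end{lem}

\begin{proof}[\bf Proof]
Let $r_v$ be the number of copies containing the vertex $v$. Two copies share at most one vertex, so
\begin{equation}\label{count}
\sum_v r_v=kq\qquad\text{and}\qquad\sum_v\binom{r_v}{2}\le\binom k2.
\end{equation}
By the Cauchy--Schwarz inequality, $k^2q^2/n\le\sum_v r_v^2\le k(k+q-1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $q$ be the largest integer with $\binom q2\le n-k$, and let each of the $k$ graphs be $K_q\cup(n-q)K_1$. As $k\to\infty$, we have $q=(1+o(1))\sqrt{2(n-k)}$, uniformly over the given range of $n$. If the graphs pack, then Lemma \ref{johnson} gives
\begin{equation}\label{nec}
\frac{n}{q^2}+\frac{n}{kq}>1.
\end{equation}

{\flushleft\bf Case 1.} $n\le k^{3/2}$.

Since $n\ge(2+\varepsilon)k$, we have $n/q^2\le\frac{2+\varepsilon}{2+2\varepsilon}+o(1)$ and $n/(kq)=O(\sqrt n/k)=o(1)$. This contradicts (\ref{nec}) for large $k$.

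{\flushleft\bf Case 2.} $n>k^{3/2}$.

Now $q=(1+o(1))\sqrt{2n}$, so $n/q^2=\frac12+o(1)$. Since $n\le(\frac12-\varepsilon)k^2$,
$$\frac n{kq}=(1+o(1))\frac{\sqrt{n/2}}{k}\le\frac12\sqrt{1-2\varepsilon}+o(1).$$
Again (\ref{nec}) fails for large $k$. Hence the graphs do not pack.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We pass from the spectral radius to the size by the following result. It is due to Brualdi and Hoffman for $t=0$, and to Rowlinson in general.

\begin{lem}(See \cite{BH,Row})\label{row}
Let $G$ be a graph with $\binom p2+t$ edges, where $0\le t<p$. Then
$$\rho(G)\le\rho\big(K_t\nabla(K_{p-t}\cup K_1)\big),$$
and equality holds only if the two graphs are isomorphic up to isolated vertices.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Write $G^*=K_{s-1}\nabla(K_{n-s}\cup K_1)$. Since $e(H_i)\le n$, we have $\delta(H_i)\le2$, and so $1\le s\le2k$.

Suppose first that $e(G)\le\binom{n-1}2+s-1$, so that $\rho(G)\ge\rho(G^*)$ by hypothesis. Add edges to $G$ to obtain a graph $G'$ of order $n$ and size exactly $\binom{n-1}2+s-1$. Lemma \ref{row}, with $p=n-1$ and $t=s-1$, gives
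$$\rho(G^*)\le\rho(G)\le\rho(G')\le\rho(G^*),$$
and hence $G'\cong G^*$. All edges of $G^*$ lie in one component, so deleting any of them lowers the spectral radius. Therefore $G\cong G^*$.

Suppose now that $e(G)\ge\binom{n-1}2+s$, so that $e(\overline G)\le n-s-1$. We apply Lemma \ref{main}, with $k+1$ in place of $k$, to $H_1,\ldots,H_k,\overline G$. No $H_i$ is star-like. If $\overline G$ is not star-like either, take all reserves to be empty.

If $\overline G$ is star-like, it has at least $s$ tree components that avoid its centre. Pick a vertex of degree at most $1$ in each of $s$ such components. These vertices form a reserve of $\overline G$. Split it into sets $Y_{i,k+1}$ of size $\delta(H_i)$ for $1\le i\le k$. Let $x_{i,k+1}$ be a vertex of minimum degree in $H_i$, and take $\{x_{i,k+1}\}$ as the reserve of $H_i$.

In either case the hypotheses of Lemma \ref{main} hold. So $H_1,\ldots,H_k,\overline G$ pack, which means that $G$ contains pairwise edge-disjoint copies of $H_1,\ldots,H_k$.
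\end{proof}

\begin{remark}
Conjecture \ref{conj} already fails for $n=31$ and $k=10$. The graph $K_7\cup24K_1$ has $21=n-k$ edges. If ten copies of it packed, then (\ref{count}) and the inequality $\binom r2\ge2r-3$, valid for all integers $r\ge0$, would give $45\ge2\cdot70-3\cdot31=47$. Let $n_0(k)$ be the least integer such that the conjecture holds for $k$ graphs of every order $n\ge n_0(k)$. Theorems \ref{thm1} and \ref{thm2} show that
$$\big(\tfrac12-o(1)\big)k^2\le n_0(k)\le10^8k^2.$$
We have not tried to optimize the constant $10^8$, and we do not determine the exact value of $n_0(k)$.
\end{remark}

\end{document}
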